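\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\var{{\rm var}}
\def\F{{\mathcal F}}
\def\add{{\rm add}}
\def\inter{{\rm int}}
\def\anova{\hat\theta_{\rm AN}}
\def\ancova{\hat\theta_{\rm ANC}}
\def\hancova{\hat\theta_{\rm ANHC}}

\begin{document}

\begin{center}
{\Large\bf Pocock--Simon Minimization with Many Factors:\\[2mm]
An Explicit Limit Law and the Sufficiency of Main Effects}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Minimization is chosen when a trial has too many prognostic factors to stratify
on. Its model-robust theory, however, keeps the number of joint strata fixed, and
either adjusts for all of them or leaves the variance implicit. We find the limit
law of minimization when the factors are many. For two arms and $m$ independent
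factors with equiprobable levels, we prove at every sample size $n$ that the
covariance matrix of the normalized within-stratum imbalances is within
$C(m^{-1/5}+m/n)$, in operator norm, of the projection onto the interactions.
Three consequences follow as $m$ grows: (1) variance inflation disappears,
uniformly over response models; (2) for $m=o(n)$, the unadjusted estimator is
asymptotically normal with the variance of an oracle adjustment for main effects;
(3) for $m=o(\sqrt n)$, regression on main effects with the usual model-assisted
standard error is valid, whatever interactions it omits. The number of joint
strata may be exponentially larger than $n$. The allocation rule is the original
one and may be deterministic apart from ties. Unequal prevalences, dependent
factors and more than two arms are not covered.
\end{abstract}

\noindent{\it Keywords:} Analysis of covariance; Biased coin; Covariate-adaptive
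randomization; High dimension; Model-assisted; Reflection principle; Variance
inflation.

\section{Introduction}

Consider a trial in which patients arrive one at a time and the arms are to be
balanced on $m$ prognostic factors. Stratified randomization balances each
combination of levels, and stops working once the combinations outnumber the
patients. Twelve binary factors already give 4096 of them. Minimization (Taves,
1974; Pocock and Simon, 1975) balances only the levels of each factor separately,
and is the standard alternative.

Ye, Shao, Yi and Zhao (2023) showed that regression with treatment-by-covariate
interactions, which they call ANHECOVA, has one limit distribution under the
common randomization schemes. Their theorem requires the regression to include an
indicator for every joint level of the factors. This is impossible in the trials
for which minimization was invented. Without those indicators the limit depends
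on the scheme, and they leave the case of minimization open.

\subsection{Questions about minimization}

\noindent{\bf 1. Explicit variance.} {\em What is the covariance matrix of the
within-stratum imbalances?}

For a fixed set of factors, Hu and Zhang (2020) proved that the marginal
imbalances are bounded in probability and that the within-stratum imbalances are
asymptotically normal. The variance is defined through a Poisson equation and has
no known closed form (Zhang, 2026). Zhao et al.\ (2024) estimate it by
simulation, with one row and one column per stratum. Johnson et al.\ (2024)
describe the correlation matrix for equally prevalent strata, relying in part on
simulation. Zhai and Hu (2026) observe that minimization leaves an interaction
about as variable as simple randomization does.

\medskip\noindent{\bf 2. Sufficiency of main effects.} {\em Is it enough to
adjust for the factors one at a time?}

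It is enough when the response is truly additive in the factors (Ma et al.,
2015). Results that assume no response model adjust for all joint levels (Ye et
al., 2022, 2023). This is still the recommendation of Lou et al.\ (2026), who
describe the asymptotics of minimization as not well understood.

\medskip\noindent{\bf 3. No loss of efficiency.} {\em Can minimization be worse
than simple randomization?}

Zhao et al.\ (2024) found numerically that it can, and then the usual tests
exceed their level. Zhang (2026) and Tao and Zhang (2026b) remove this variance
inflation by changing the allocation rule. Tao and Zhang (2026a) study balancing
procedures with a diverging number of covariates. We know of no limit law for the
unmodified rule with a growing number of factors and a non-additive response.

\subsection{Our contributions}

We answer the three questions for two arms and many independent factors with
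equiprobable levels. Theorem 1 shows that minimization then removes the imbalance
in every additive function of the factors, and leaves the variance of every
interaction at its value under simple randomization. The error bound holds at
every sample size and is uniform over all functions of the factors. Thus having
many factors, which defeats the existing analyses, is also what makes a simple
analysis correct.

Theorems 2 and 3 turn this into inference. The covariance formula and standard
error of Ye et al.\ (2023) remain valid with main effects in place of joint
levels. The unadjusted estimator attains the same covariance, so their duality
between stratification and adjustment has a counterpart for minimization.

The usual Markov chain proof gives no useful control in $m$, since the chain has
dimension of order $m$ and a discontinuous drift. Our proof uses no mixing
estimate. It bounds the entire future drift of an interaction by one current
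marginal imbalance. The symmetry this requires is a real restriction, discussed
in \S4.

The setting is in \S2, the results are in \S3, and all proofs are in the
supplementary material.

\section{Trial Design and Working Models}

\subsection{Sample}

Patient $i$ has potential responses $Y_i^{(1)},Y_i^{(2)}$, minimization factors
$Z_i=(Z_{i1},\dots,Z_{im})$, and covariates $X_i$ for the analysis. The target is
$\theta=(\theta_1,\theta_2)^T$, where $\theta_t=E(Y^{(t)})$. We fix an integer
$L\ge2$ and a number $\delta\in(0,1]$. Everything else may change with $n$.
\begin{itemize}
\item[(C1)] The patients are independent and identically distributed. The
$m\ge2$ factors are mutually independent, and factor $a$ is uniform on
$\{1,\dots,L_a\}$ with $2\le L_a\le L$.
\end{itemize}
No relation between the responses and the factors is assumed.

\subsection{Treatment assignments}

Write $T_i=1$ for arm 1 and $T_i=-1$ for arm 2. Let $\F_i$ be generated by the
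variables and assignments of the first $i$ patients; later patients are
independent of $\F_i$. Given weights $w_a$, define
\[
D_i(a,l)=\sum_{j\le i}T_jI(Z_{ja}=l),\qquad
\Lambda_i(z)=\sum_{a=1}^m w_aD_i(a,z_a),
\]
and let $G_i=\sum_{a,l}w_aD_i(a,l)^2$ be the total imbalance. Since
\begin{equation}\label{inc}
G_{i+1}-G_i=2T_{i+1}\Lambda_i(Z_{i+1})+\textstyle\sum_aw_a,
\end{equation}
minimization favors the arm whose sign is opposite to $\Lambda_i(Z_{i+1})$.
\begin{itemize}
\item[(C2)] (i) Given $\F_i$ and all variables of patient $i+1$, the probability
that $T_{i+1}=1$ is $\{1-\psi(\Lambda_i(Z_{i+1}))\}/2$. Here $\psi$ is odd and
nondecreasing, $|\psi|\le1$, and $\psi(m)\ge\delta$.
(ii) The weights lie in $[\delta,1]$. Factors with the same $(L_a,w_a)$ form a
{\em type}, and each type contains at least $\delta m$ factors.
\end{itemize}
The biased coin of Pocock and Simon, with probability $p>1/2$ for the favored
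arm, has $\psi(x)=(2p-1)\,{\rm sign}(x)$. Taves's rule is the case $p=1$. Smooth
allocation functions of the average imbalance are also allowed. Part (ii) is
automatic when the factors have unit weights and a common number of levels.

Throughout, $C$ and $c$ are positive constants that may change from line to line.
In Theorem 1 and the lemmas they depend only on $L$ and $\delta$.

\subsection{Working models}

Write $\|f\|^2=E|f(Z)|^2$. For $S\subset\{1,\dots,m\}$, let ${\mathcal V}_S$ be
the space of functions that depend only on $(z_a)_{a\in S}$ and average to zero
in each of these variables. These spaces give the orthogonal analysis of variance
decomposition $f=\sum_Sf_S$. Put
\[
f_\add=\sum_{|S|\le1}f_S,\qquad f_\inter=\sum_{|S|\ge2}f_S .
\]
For any variable $\xi$ of a patient, $\xi_\add$ is the additive part of
$E(\xi\mid Z)$.

The working model is linear in $X$, and $X$ includes the main effects.
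\begin{itemize}
\item[(C3)] $X$ consists of $L_a-1$ level indicators for each factor $a$ and a
bounded number of other covariates. Its components are uniformly bounded, and the
eigenvalues of $\Sigma_X=\var(X)$ are bounded away from $0$ and $\infty$.
\end{itemize}
Under (C1), the indicators alone satisfy (C3). Let
$\beta_t=\Sigma_X^{-1}{\rm cov}(X,Y^{(t)})$, $\mathscr B=(\beta_1,\beta_2)$,
$\mu_X=E(X)$, and
\begin{equation}\label{V}
\epsilon_t=Y^{(t)}-\theta_t-\beta_t^T(X-\mu_X),\qquad
V={\rm diag}\{2E(\epsilon_t^2)\}+\mathscr B^T\Sigma_X\mathscr B .
\end{equation}
This is the covariance matrix that Ye et al.\ (2023) obtain for ANHECOVA under
simple randomization. We write $V_0$ for $V$ when $X$ consists of the indicators
only.

\section{Methodology and Theory}

\subsection{Estimation}

Let $\bar Y_t$ and $\bar X_t$ be the sample means in arm $t$, and let $\bar X$ be
the overall mean. The estimators have components
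\[
\bar Y_t-\hat b_t^T(\bar X_t-\bar X),\qquad t=1,2 .
\]
The ANOVA estimator $\anova$ has $\hat b_t=0$. The ANCOVA estimator $\ancova$
uses the pooled within-arm least squares slope. The ANHECOVA estimator $\hancova$
uses the least squares slope $\hat\beta_t$ from arm $t$.

The design affects all three through the sums
\[
\Delta_n(f)=\sum_{i=1}^nT_if(Z_i).
\]
These have mean zero, because $\psi$ is odd. Under simple randomization,
$\Delta_n(f)$ has variance $n\|f\|^2$.

\subsection{Imbalance under minimization}

\begin{theorem}[Covariance of the imbalances]
Assume (C1) and (C2). For every $n\ge1$ there are numbers $\lambda_S\ge0$ such
that, for every function $f$,
\[
n^{-1}\var\{\Delta_n(f)\}=\sum_S\lambda_S\|f_S\|^2,
\]
where
\[
\lambda_S\le Cm/n\quad\text{if }|S|\le1,\qquad
|\lambda_S-1|\le Cm^{-1/5}\quad\text{if }|S|\ge2 .
\]
In particular,
\begin{equation}\label{main}
\Big|\,n^{-1}\var\{\Delta_n(f)\}-\|f_\inter\|^2\Big|
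\le Cm^{-1/5}\|f_\inter\|^2+C\,\frac mn\,\|f_\add\|^2 .
\end{equation}
\end{theorem}

Equivalently, divide the imbalance in each stratum $z$ by $\{nP(Z=z)\}^{1/2}$.
The covariance matrix of the resulting vector is within $C(m^{-1/5}+m/n)$, in
operator norm, of the projection onto the interactions. We may also fix $m$ and
let $n\to\infty$ in \eqref{main}. This identifies the implicit variance of Hu and
Zhang (2020) as $\|f_\inter\|^2$, up to a relative error $Cm^{-1/5}$.

We outline the argument. The sum $\Delta_n(f)$ is a martingale plus the drift
$\sum_{i<n}h_i(f)$, where
\begin{equation}\label{h}
h_i(f)=E\{T_{i+1}f(Z_{i+1})\mid\F_i\}=-E_Z\{\psi(\Lambda_i(Z))f(Z)\}
\end{equation}
and $E_Z$ averages over a new $Z$ with $\Lambda_i$ fixed. For an interaction,
$h_i(f)$ is typically at most of order $1/m$. That is not enough, since $n$ such
terms can dominate $\sqrt n$. The following lemma controls their accumulation.
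Put
\[
e_a(z)=I(z_a=1)-I(z_a=2),\qquad W_i(a)=D_i(a,1)-D_i(a,2)=\Delta_i(e_a).
\]

\begin{lemma}[Reflection]
Assume (C1) and (C2). Let $f$ be a complex function with $|f|\le1$ that changes
sign when levels 1 and 2 of factor $a$ are exchanged. Then
\begin{equation}\label{dom}
|h_i(f)|\le|h_i(e_a)|=-{\rm sign}\{W_i(a)\}\,h_i(e_a),
\end{equation}
and, for all $0\le s<n$,
\begin{equation}\label{refl}
\Big|E\Big\{\sum_{i=s}^{n-1}h_i(f)\,\Big|\,\F_s\Big\}\Big|\le|W_s(a)| .
\end{equation}
\end{lemma}

Once $W_i(a)$ reaches zero, the later drift of $f$ has mean zero by symmetry.
Until then it is dominated by the drift of $W_i(a)$ toward zero, whose expected
total is at most $|W_s(a)|$. The marginal imbalances are at most of order
$\sqrt m$. So each patient adds about $m^{-1}\sqrt m$ to the variance of the
drift, however long the trial runs.

\subsection{Asymptotic theory under minimization}

\begin{theorem}[Limit law]
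Assume (C1), (C2), $m\to\infty$ and $m/n\to0$. Let $\xi_i$ and $\eta_i$ be the
values for patient $i$ of two real variables with $E(\eta)=0$ and bounded fourth
moments. If $E(\xi-\xi_\add)^2+E(\eta^2)\to\sigma^2$, then
\[
n^{-1/2}\sum_{i=1}^n(T_i\xi_i+\eta_i)\to N(0,\sigma^2)
\quad\text{in distribution.}
\]
\end{theorem}

Under simple randomization the same holds with $\xi$ in place of $\xi-\xi_\add$.
Minimization therefore acts on a linear statistic by projecting out the main
effects.

\begin{theorem}[Sufficiency of main effects]
Assume (C1), (C2) and $m\to\infty$. Suppose that the responses have bounded
fourth moments and that $E(\epsilon_1^2)$ and $E(\epsilon_2^2)$ are bounded away
from zero.
\begin{itemize}
\item[(i)] If $m/n\to0$, then
$\sqrt n\,V_0^{-1/2}(\anova-\theta)\to N(0,I_2)$ in distribution.
\item[(ii)] If (C3) holds and $m^2/n\to0$, then
$\sqrt n\,V^{-1/2}(\hancova-\theta)\to N(0,I_2)$ in distribution.
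\item[(iii)] The estimators in \S3.4 satisfy $\hat V_0-V_0\to0$ in probability
in case (i), and $\hat V-V\to0$ in probability in case (ii).
\end{itemize}
\end{theorem}

\begin{corollary}[Duality between minimization and adjustment]
In case (ii), suppose that $X$ consists of the level indicators only. Then
$\anova$, $\ancova$ and $\hancova$ differ by $o_p(n^{-1/2})$.
\end{corollary}

These results have the following consequences.
\begin{enumerate}
\item No joint level has to enter the analysis. There are at least $2^m$ strata,
so almost all of them may be empty.
\item Interactions among the factors may be of any order and may carry all of the
prognostic signal. They then reduce precision, as they would under simple
randomization, but they do not affect validity.
\item The usual two-sample test is asymptotically conservative by an explicit
amount. For $\theta_1-\theta_2$, its variance formula exceeds the true asymptotic
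variance by $\var\{(Y^{(1)}+Y^{(2)})_\add\}$. This is also the gain of
minimization over simple randomization.
\end{enumerate}

\subsection{Robust standard error}

For $\hancova$ we use the estimator of Ye et al.\ (2023) without change:
\[
\hat V={\rm diag}\{2S_t^2(\hat\beta_t)\}
+\hat{\mathscr B}^T\hat\Sigma_X\hat{\mathscr B}.
\]
Here $S_t^2(b)$ is the sample variance of $Y_i-b^TX_i$ in arm $t$,
$\hat{\mathscr B}=(\hat\beta_1,\hat\beta_2)$, and $\hat\Sigma_X$ is the sample
covariance matrix of $X$.

For $\anova$ no matrix has to be inverted, which allows any $m=o(n)$. Let $u(Z)$
stack an orthonormal basis of each ${\mathcal V}_{\{a\}}$, and put
\[
\hat\alpha_t=\frac2n\sum_{i\text{ in arm }t}Y_i\,u(Z_i),\qquad
\hat V_0={\rm diag}\{2S_t^2(0)-2|\hat\alpha_t|^2\}
+(\hat\alpha_s^T\hat\alpha_t)_{s,t=1,2}.
\]
Theorem 3 then justifies Wald intervals for differences of means and, by the
delta method, for ratios and odds ratios.

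\section{Recommendation and Discussion}

In the setting studied here, minimization needs neither a modified allocation
rule nor an analysis by joint strata. ANHECOVA with main effects and its usual
standard error is valid. When there are too many factors even for that
regression, $\anova$ with $\hat V_0$ can be used.

Our results fall short of a complete theory in two ways. First, the proof needs
independent factors with equiprobable levels, two equally allocated arms, and the
squared imbalance criterion. Independent factors with known prevalences that are
multiples of $1/L$ can be brought into this setting. One splits each level at
random into sublevels of probability $1/L$ and minimizes on the sublevels with
unit weights. This changes the design, however. We expect \eqref{main} to hold
for the unsplit design as well, but have not proved it. Some restriction on
dependence is natural, since listing the same few factors many times does not
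change the biased coin design at all.

Second, the bound gives no numerical guarantee for three or four factors. The
proof allows any exponent below $1/4$ in place of $1/5$, and we do not expect
this to be sharp. With few factors, adjustment for joint levels or the simulated
covariance of Zhao et al.\ (2024) remains appropriate.

Several tools in the proofs are borrowed. The quadratic drift function and the
martingale decomposition appear in Hu and Zhang (2020). The exponential drift
bound follows Hajek (1982). Bounding a Fourier coefficient of a monotone function
by an influence, and sharing Parseval's identity over a symmetry orbit, are
standard for Boolean functions (O'Donnell, 2014). Lemma 1 combines the first of
these with the classical reflection principle.

\clearpage
\begin{center}{\Large\bf Supplementary Material}\end{center}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
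\renewcommand{\theequation}{S\arabic{equation}}

Conditions (C1) and (C2) are assumed throughout. Let $\Gamma$ be the group
generated by permutations of the levels of each factor and permutations of the
factors within a type. It acts on strata and on arrays $D$. For $\rho\in\Gamma$,
the score of stratum $\rho z$ in state $\rho D$ equals the score of $z$ in state
$D$, and $\rho Z$ has the law of $Z$. Hence the transition kernel of the Markov
chain $(D_i)$ commutes with $\rho$, and $(\rho Z_i,T_i)_{i\le n}$ has the law of
$(Z_i,T_i)_{i\le n}$.

We also use a moment inequality. Let $g=g_0+\sum_ag_a(Z_a)$ be real and additive,
with each $g_a$ centered. Since $\max g_a^2\le LE(g_a^2)$, independence gives
$E(\sum_ag_a)^4\le(L+3)\{\sum_aE(g_a^2)\}^2$. Therefore
\begin{equation}\label{four}
E(g^4)\le C\{E(g^2)\}^2,\qquad E|g|\ge c\{E(g^2)\}^{1/2},
\end{equation}
where the second inequality follows from the first by H\"older's inequality.

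\section{Two Lemmas}

\begin{lemma}
For all $i$, $a$ and $l$, we have $E\exp(c\,G_i^{1/2}/m)\le C$ and
$E\{D_i(a,l)^2\}\le Cm$.
\end{lemma}

\begin{proof}
The mean $E_ZD_i(a,Z_a)=L_a^{-1}\sum_{j\le i}T_j$ has the same sign for every
$a$. By independence of the factors,
\[
E_Z\Lambda_i(Z)^2\ge\sum_aw_a^2E_ZD_i(a,Z_a)^2\ge\delta G_i/L .
\]
Also $x\psi(x)\ge\delta(|x|-m)$ for all real $x$. So \eqref{inc} and \eqref{four}
give, for some $c_1\in(0,1]$,
\[
E(G_{i+1}-G_i\mid\F_i)\le m-2E_Z\{\Lambda_i\psi(\Lambda_i)\}
\le3m-c_1G_i^{1/2}.
\]
Put $x_i=(G_i+m^2)^{1/2}$. Concavity of the square root and $G_i^{1/2}\ge x_i-m$
yield
\[
E(x_{i+1}-x_i\mid\F_i)\le2m/x_i-c_1/2 .
\]
Since $G^{1/2}$ is a Euclidean norm of $D$, we have $|x_{i+1}-x_i|\le\sqrt m$.
With $\kappa=c_1/(4m)$, Hoeffding's lemma gives
\[
E\{e^{\kappa(x_{i+1}-x_i)}\mid\F_i\}\le\exp\{\kappa(2m/x_i-3c_1/8)\}.
\]
If $x_i\ge16m/c_1$, the right side is at most $1-c/m$. Otherwise it is at most
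$1+C/m$, because $x_i\ge m$, and in that case $e^{\kappa x_i}\le e^4$. Thus
\[
E(e^{\kappa x_{i+1}})\le(1-c/m)E(e^{\kappa x_i})+C/m .
\]
As $x_0=m$, the first claim follows, and so $E(G_i)\le Cm^2$. By
$\Gamma$-invariance, $E\{D_i(a,l)^2\}$ is the same for all the factors of a type.
There are at least $\delta m$ of them, each with weight at least $\delta$. This
proves the second claim.
\end{proof}

The next lemma is needed only for interactions that involve nearly all the
factors of a binary type.

\begin{lemma}
Let $B$ be a set of at least $\delta m/2$ binary factors, and let
$M_i=\min_{a\in B}|W_i(a)|$. Then $E(M_i)\le Cm^{1/10}$ for all $i$.
\end{lemma}

\begin{proof}
Fix $i\ge1$, and put $r=\lceil m^{11/10}\rceil$ and $s=\min(i,r)$. Fix an integer
$x$ with $1\le x\le\sqrt r$. Let $U_v$ be a simple symmetric random walk started
at zero, and put $\phi_v(w)=P(|w+U_v|\le x)$. For an integer $w\ge0$,
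\[
\phi_v(w-1)-\phi_v(w+1)=P(U_v=k-w)-P(U_v=k+w),
\]
where $k\in\{x,x+1\}$ is such that $k+w$ has the parity of $v$. This difference
lies in $[0,C(v+1)^{-1/2}]$. Since $\phi_v$ is even, the function
$g_v(w)=\{\phi_v(w+1)-\phi_v(w-1)\}/2$ satisfies
\begin{equation}\label{g}
w\,g_v(w)\le0,\qquad g_v(0)=0,\qquad |g_v(w)|\le C(v+1)^{-1/2}.
\end{equation}

For $i-s\le j\le i$, let $N_j=\sum_{a\in B}\phi_{i-j}(W_j(a))$. For a binary
factor, $W_{j+1}(a)-W_j(a)=T_{j+1}e_a(Z_{j+1})=\pm1$. Also $\phi_{v+1}(w)$ is the
average of $\phi_v(w\pm1)$. Therefore
\[
N_{j+1}-N_j=T_{j+1}\sum_{a\in B}g_{i-j-1}(W_j(a))\,e_a(Z_{j+1}).
\]
The conditional mean of this increment is
$\sum_ag_{i-j-1}(W_j(a))h_j(e_a)$, which is nonnegative by \eqref{dom} and
\eqref{g}. Since $T_{j+1}^2=1$ and the $e_a$ are orthonormal, its conditional
second moment is at most $Cm/(i-j)$. Hence $N_i\ge N_{i-s}+H$, where $H$ is a sum
of martingale differences with $E(H^2)\le Cm\log m$.

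Let ${\mathcal E}$ be the event $\sum_{a\in B}W_{i-s}(a)^2\le|B|s/2$. It is
certain if $s=i$. If $s=r$, it can fail only when $G_{i-r}\ge cmr$, so Lemma 2
gives $P({\mathcal E}^c)\le C\exp(-cm^{1/20})$. On ${\mathcal E}$, at least half
of the factors in $B$ have $|W_{i-s}(a)|\le\sqrt s$. For $|w|\le\sqrt s$, the
local limit theorem for the binomial distribution gives
$\phi_s(w)\ge c\min(1,x/\sqrt s)\ge cx/\sqrt r$. So
$N_{i-s}\ge cmx/\sqrt r$ on ${\mathcal E}$.

If $M_i>x$, then $N_i=0$. Chebyshev's inequality for $H$ now gives
\[
P(M_i>x)\le Cx^{-2}m^{1/10}\log m+C\exp(-cm^{1/20}),\qquad1\le x\le\sqrt r .
\]
For $x>\sqrt r$, the inequality $M_i^2\le CG_i/m$ and Lemma 2 give
$P(M_i>x)\le C\exp(-cx/\sqrt m)$. Bounding each probability also by one and
summing over $x$, we obtain $E(M_i)\le Cm^{1/20}(\log m)^{1/2}\le Cm^{1/10}$.
\end{proof}

\section{Technical Proofs}

\subsection{Proof of Lemma 1}

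Let $\rho$ exchange levels 1 and 2 of factor $a$, and write $W_i=W_i(a)$. Since
$f\circ\rho=-f$, the function $f$ vanishes unless $z_a\in\{1,2\}$. Put
$R=\sum_{b\ne a}w_bD_i(b,Z_b)$ and
\[
J=\psi\{w_aD_i(a,1)+R\}-\psi\{w_aD_i(a,2)+R\}.
\]
Let $f_1$ be $f$ evaluated at $z_a=1$. Since $Z_a$ is uniform and independent of
the other factors, \eqref{h} gives
\[
h_i(f)=-L_a^{-1}E_Z(Jf_1),\qquad h_i(e_a)=-L_a^{-1}E_Z(J).
\]
By monotonicity of $\psi$, $J$ is zero or has the sign of $W_i$, whatever the
value of $R$. This proves \eqref{dom}.

Let $\nu=\inf\{i\ge s:W_i=0\}$. On $\{\nu\le i\}$ we have $\rho D_\nu=D_\nu$. By
the strong Markov property, the conditional law of $D_i$ given $\F_\nu$ is then
invariant under $\rho$. Viewed as a function of $D_i$, $h_i(f)$ changes sign
under $\rho$. Hence
\begin{equation}\label{after}
E\{h_i(f)I(\nu\le i)\mid\F_s\}=0 .
\end{equation}
The process $W$ is integer valued and moves by at most one. So, for
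$s\le i<\nu$, we have $|W_{i+1}|-|W_i|={\rm sign}(W_i)(W_{i+1}-W_i)$. By
\eqref{dom}, this increment has conditional mean $-|h_i(e_a)|$. Summing up to the
bounded stopping time $\nu\wedge n$ gives
\[
E\Big\{\sum_{i=s}^{n-1}|h_i(e_a)|I(i<\nu)\,\Big|\,\F_s\Big\}
=|W_s|-E(|W_{\nu\wedge n}|\mid\F_s)\le|W_s| .
\]
Together with \eqref{dom} and \eqref{after}, this proves \eqref{refl}. \qed

\subsection{Proof of Theorem 1}

{\em Step 1: diagonalization.} We allow complex $f$. The Hermitian forms
\[
E|\Delta_n(f)|^2,\qquad
Q(f)=E\Big|\sum_{i=0}^{n-1}h_i(f)\Big|^2,\qquad
q_i(f)=E|h_i(f)|^2
\]
are $\Gamma$-invariant. The mean-zero functions on $L_a$ points form a nontrivial
irreducible representation of the symmetric group. Hence the spaces
${\mathcal V}_S$ are irreducible and pairwise inequivalent under the level
permutations. By Schur's lemma, each of the three forms is a linear combination
of the $\|f_S\|^2$. This defines $\lambda_S$. It also shows that one nonzero
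$f\in{\mathcal V}_S$ suffices to evaluate the coefficient of $S$.

\medskip
{\em Step 2: main effects.} For $S=\emptyset$ take $f=1$, so that
$\Delta_n(f)=\sum_lD_n(1,l)$. For $S=\{a\}$ take $f=e_a$, so that
$\Delta_n(f)=W_n(a)$ and $\|f\|^2=2/L_a$. In both cases Lemma 2 gives
$\lambda_S\le Cm/n$.

\medskip
{\em Step 3: interactions.} We prove that
\begin{equation}\label{key}
Q(f)\le Cnm^{-2/5}\|f\|^2,\qquad q_i(f)\le Cm^{-1}\|f\|^2
\qquad\text{whenever }f_\add=0 .
\end{equation}
By Step 1 it suffices to treat one function in each ${\mathcal V}_S$ with
$|S|\ge2$. Choose $a\in S$ and take
\[
f(z)=e_a(z)\prod_{b\in S\setminus\{a\}}\exp(2\pi\sqrt{-1}\,z_b/L_b).
\]
Then $f\in{\mathcal V}_S$, $|f|\le1$ and $\|f\|^2=2/L_a$. Lemma 1 applies to $f$
with the factor $a$, and also with every binary factor in $S$. We have
\[
\Big|\sum_{i<n}h_i(f)\Big|^2
\le2\,{\rm Re}\sum_{s<n}\overline{h_s(f)}\sum_{i=s}^{n-1}h_i(f).
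\]
Conditioning the $s$th term on $\F_s$ and using \eqref{refl} gives
\begin{equation}\label{Q}
Q(f)\le2\sum_{s<n}E\big\{|h_s(f)|\min_b|W_s(b)|\big\},
\end{equation}
where $b$ ranges over $a$ and the binary factors in $S$. If $\delta m<4$, then
$m$ is bounded, and \eqref{key} follows from \eqref{Q}, $|h_s(f)|\le1$ and Lemma
2. Assume $\delta m\ge4$. Let type $\tau$ have $m_\tau$ factors with $L_\tau$
levels each, and let $j_\tau$ of them belong to $S$.

\smallskip
{\em Case A: every binary type has $j_\tau\le m_\tau-2$.} By \eqref{h} and
Parseval's identity, the sum of $q_s$ over an orthonormal basis of all functions
is $E\|\psi\circ\Lambda_s\|^2\le1$. By $\Gamma$-invariance, $q_s$ has the same
coefficient on all ${\mathcal V}_{S'}$ for which $S'$ has the same counts
$j_\tau$ as $S$. These spaces have total dimension
\[
d_S=\prod_\tau\binom{m_\tau}{j_\tau}(L_\tau-1)^{j_\tau},
\]
so $q_s(f)\le\|f\|^2/d_S$. The term for type $\tau$ is at least $m_\tau$ if
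$j_\tau\ge1$, and at least $m_\tau(m_\tau-1)/2$ if $j_\tau\ge2$. Indeed, the
binomial coefficient alone gives these bounds when $j_\tau\le m_\tau-2$. When
$j_\tau\ge m_\tau-1$ we have $L_\tau\ge3$, and the term is at least $2^{m_\tau}$.
Since $|S|\ge2$, it follows that $d_S\ge cm^2$ and $q_s(f)\le Cm^{-2}$. Now
\eqref{Q}, the Cauchy--Schwarz inequality and Lemma 2 give
\[
Q(f)\le2\sum_{s<n}\{q_s(f)\,EW_s(a)^2\}^{1/2}\le Cnm^{-1/2}.
\]

{\em Case B: some binary type has $j_\tau\ge m_\tau-1$.} Let $B$ be the set of
factors of that type in $S$, so that $|B|\ge\delta m/2$. The functions $e_b$,
$b\in B$, are orthonormal, and Bessel's inequality gives
$\sum_{b\in B}h_s(e_b)^2\le1$. By \eqref{dom}, $|h_s(f)|\le|h_s(e_b)|$ for each
$b\in B$. Hence $|h_s(f)|\le|B|^{-1/2}$, and $q_s(f)\le C/m$. By \eqref{Q} and
Lemma 3,
\[
Q(f)\le Cm^{-1/2}\sum_{s<n}E(M_s)\le Cnm^{-2/5}.
\]
This completes the proof of \eqref{key}.

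\medskip
{\em Step 4: conclusion.} Let $f\in{\mathcal V}_S$ with $|S|\ge2$ and $\|f\|=1$.
The martingale $\Delta_n(f)-\sum_{i<n}h_i(f)$ has second moment
$\sum_{i<n}\{1-q_i(f)\}$, which lies in $[n(1-C/m),n]$. By the triangle
inequality in $L^2$ and \eqref{key}, $|\lambda_S^{1/2}-1|\le Cm^{-1/5}$. The
bound on $|\lambda_S-1|$ follows, and \eqref{main} follows by summing over $S$.
\qed

\subsection{Proof of Theorem 2}

For any square integrable variable $\omega$ of a patient, the terms
$T_i\{\omega_i-E(\omega_i\mid Z_i)\}$ are martingale differences by (C2). So,
when $m\le n$, Theorem 1 gives
\begin{equation}\label{lln}
E\Big(\sum_{i=1}^nT_i\omega_i\Big)^2\le CnE(\omega^2).
\end{equation}

Put $\xi^\circ=\xi-\xi_\add$ and $f(Z)=E(\xi^\circ\mid Z)$. Then $f_\add=0$, and
$\xi^\circ$ has a bounded fourth moment by \eqref{four}. Decompose
\[
\sum_{i=1}^n(T_i\xi_i+\eta_i)=\Delta_n(\xi_\add)+\sum_{i<n}h_i(f)+\sum_{i=1}^nd_i,
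\qquad d_i=T_i\xi_i^\circ+\eta_i-h_{i-1}(f).
\]
The first term has second moment $O(m)=o(n)$ by Theorem 1. The second has second
moment $O(nm^{-2/5})=o(n)$ by \eqref{key}.

The $d_i$ are martingale differences with bounded fourth moments. With
$g(Z)=E(\xi^\circ\eta\mid Z)$,
\[
E(d_i^2\mid\F_{i-1})=E(\xi^{\circ2})+E(\eta^2)+2h_{i-1}(g)-h_{i-1}(f)^2 .
\]
The last term has expectation $O(1/m)$ by \eqref{key}. The norm $\|g\|$ is
bounded. The sum $\sum_{i<n}h_i(g)$ is $\Delta_n(g)$ minus a martingale with
second moment at most $n\|g\|^2$, so it is $O_p(\sqrt n)$ by \eqref{lln}.
Therefore $n^{-1}\sum_iE(d_i^2\mid\F_{i-1})\to\sigma^2$ in probability. The
fourth moment bound gives the conditional Lindeberg condition. The martingale
central limit theorem (Hall and Heyde, 1980, Corollary 3.1) completes the proof.
\qed

\subsection{Proof of Theorem 3 and Corollary 1}

Twice the indicator of arm 1 is $1+T_i$, and twice that of arm 2 is $1-T_i$. By
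\eqref{lln}, for any variable $\omega$,
\begin{equation}\label{arm}
E\Big\{\frac2n\sum_{i\text{ in arm }t}\omega_i-E(\omega)\Big\}^2
\le\frac CnE(\omega^2).
\end{equation}
In particular the arm sizes satisfy $n_t/n=1/2+O_p(n^{-1/2})$. The eigenvalues of
$V_0$ and $V$ are bounded away from $0$ and $\infty$. By a subsequence argument
we may assume that these matrices converge. Fix $\ell=(\ell_1,\ell_2)^T$, and put
\[
\eta=\sum_t\ell_t(Y^{(t)}-\theta_t),\qquad\zeta=\ell_1\epsilon_1-\ell_2\epsilon_2 .
\]
The residuals are orthogonal to $1$ and $X$. Hence $\zeta_\add=0$, and
\begin{equation}\label{id}
E(\zeta^2)+E(\eta^2)=E(\zeta^2)+E(\ell_1\epsilon_1+\ell_2\epsilon_2)^2
+\ell^T\mathscr B^T\Sigma_X\mathscr B\ell=\ell^TV\ell .
\end{equation}

\medskip
(i) Let $X$ consist of the indicators only. By \eqref{arm},
\[
\sqrt n\,\ell^T(\anova-\theta)=n^{-1/2}\sum_i(T_i\xi_i+\eta_i)+o_p(1),
\]
where $\xi=\ell_1(Y^{(1)}-\theta_1)-\ell_2(Y^{(2)}-\theta_2)$. Here
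$\xi-\xi_\add=\zeta$. Theorem 2, \eqref{id} and the Cram\'er--Wold device prove
(i).

\medskip
(ii) The dimension of $X$ is $O(m)$. Apply \eqref{arm} to the components of $X$,
$XX^T$ and $XY^{(t)}$, with $X$ centered at $\mu_X$, and to $Y^{(t)}$ and its
square. The within-arm and overall sample covariance matrices of $X$ then differ
from $\Sigma_X$ by $O_p(m/\sqrt n)=o_p(1)$ in Frobenius norm. The within-arm
sample covariances of $X$ and $Y$ converge in Euclidean norm, and the within-arm
sample variances of $Y$ converge. By (C3), $|\beta_t|$ is bounded and
$|\hat\beta_t-\beta_t|=o_p(1)$.

Next,
\[
\bar X_t-\bar X=\pm\frac1{2n_t}\Big(\sum_iT_iX_i-\bar X\sum_iT_i\Big).
\]
By Lemma 2, $G_n=O_p(m^2)$ and $\sum_iT_i=O_p(\sqrt m)$. So the indicator
components of $\bar X_t-\bar X$ form a vector of norm
\begin{equation}\label{small}
O_p(m/n)=o_p(n^{-1/2}).
\end{equation}
The remaining components are bounded in number, and are $O_p(n^{-1/2})$ by
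\eqref{lln}. Thus $(\hat\beta_t-\beta_t)^T(\bar X_t-\bar X)=o_p(n^{-1/2})$, and
the $t$th component of $\hancova-\theta$ is
\[
\frac1{n_t}\sum_{i\text{ in arm }t}\epsilon_{it}
+\beta_t^T(\bar X-\mu_X)+o_p(n^{-1/2}).
\]
By \eqref{arm}, $n_t$ may be replaced by $n/2$. It follows that
\[
\sqrt n\,\ell^T(\hancova-\theta)=n^{-1/2}\sum_i(T_i\zeta_i+\eta_i)+o_p(1).
\]
The variable $\beta_t^T(X-\mu_X)$ is a bounded variable plus an additive function
of $Z$ with bounded second moment. So $\zeta$ has a bounded fourth moment by
\eqref{four}. Theorem 2 and \eqref{id} prove (ii).

\medskip
(iii) The convergence of the sample moments and slopes shown in (ii) gives
$\hat V-V=o_p(1)$. For $\hat V_0$, put $\alpha_t=E\{Y^{(t)}u(Z)\}$. Then
$|\alpha_t|^2\le\var(Y^{(t)})$ and
\[
V_0={\rm diag}\{2\var(Y^{(t)})-2|\alpha_t|^2\}+(\alpha_s^T\alpha_t)_{s,t=1,2}.
\]
The $O(m)$ components of $u$ are bounded by $\sqrt L$. Hence \eqref{arm} gives
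$E|\hat\alpha_t-\alpha_t|^2=O(m/n)=o(1)$, and also
$S_t^2(0)-\var(Y^{(t)})=o_p(1)$. This proves (iii).

\medskip
For Corollary 1, the moment convergence in (ii) shows that the pooled and
within-arm slopes have norm $O_p(1)$. When $X$ consists of the indicators only,
\eqref{small} makes every adjustment $\hat b_t^T(\bar X_t-\bar X)$ of order
$o_p(n^{-1/2})$. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Hajek, B. (1982). Hitting-time and occupation-time bounds implied by drift
analysis with applications. {\em Adv. Appl. Probab.} 14, 502--525.

Hall, P. and Heyde, C. C. (1980). {\em Martingale Limit Theory and Its
Application}. Academic Press.

Hu, F. and Zhang, L.-X. (2020). On the theory of covariate-adaptive designs.
arXiv:2004.02994.

Johnson, V. P., Gekhtman, M. and Kuznetsova, O. M. (2024). Validity of tests for
time-to-event endpoints in studies with the Pocock and Simon covariate-adaptive
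randomization. {\em Stat. Biopharm. Res.}; arXiv:2202.03892.

Lou, Z., Shao, J., Qian, Y., Wang, T., Yi, Y., Du, Y. and Ye, T. (2026).
Shape-preserving covariate adjustment via empirical likelihood in randomized
experiment. arXiv:2608.19423.

Ma, W., Hu, F. and Zhang, L. (2015). Testing hypotheses of covariate-adaptive
randomized clinical trials. {\em J. Amer. Statist. Assoc.} 110, 669--680.

O'Donnell, R. (2014). {\em Analysis of Boolean Functions}. Cambridge University
Press.

Pocock, S. J. and Simon, R. (1975). Sequential treatment assignment with
balancing for prognostic factors in the controlled clinical trial.
{\em Biometrics} 31, 103--115.

Tao, Y. and Zhang, L.-X. (2026a). Theoretical properties of covariate-adaptive
randomization with a diverging number of covariates. arXiv:2608.13442.

Tao, Y. and Zhang, L.-X. (2026b). An improved minimization method: eliminating
shift and variance inflation while maintaining marginal balance.
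arXiv:2611.08378.

Taves, D. R. (1974). Minimization: a new method of assigning patients to
treatment and control groups. {\em Clin. Pharmacol. Ther.} 15, 443--453.

Ye, T., Shao, J., Yi, Y. and Zhao, Q. (2023). Toward better practice of covariate
adjustment in analyzing randomized clinical trials. {\em J. Amer. Statist.
Assoc.} 118, 2370--2382; arXiv:2009.11828.

Ye, T., Yi, Y. and Shao, J. (2022). Inference on the average treatment effect
under minimization and other covariate-adaptive randomization methods.
{\em Biometrika} 109, 33--47.

Zhai, G. and Hu, F. (2026). Strong simultaneous inference for restricted mean
survival time processes in multi-arm trials under covariate-adaptive
randomization. arXiv:2610.27466.

Zhang, L.-X. (2026). Covariate-adaptive randomization in clinical trials without
inflated variances. arXiv:2602.10760.

Zhao, Z., Song, Y., Jiang, W. and Tu, D. (2024). Consistent covariances
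estimation for stratum imbalances under minimization method for
covariate-adaptive randomization. {\em Scand. J. Statist.} 51, 861--890.

\endgroup
\end{document}
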